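\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{A sharp Information-Disturbance theorem\\ for nonorthogonal sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The information-disturbance theorem of Miyadera and Imai bounds the sum
of Bob's and Eve's information by an overlap of two measurements. For
overcomplete sources this bound can be trivial. We prove a theorem of a
different form, valid for every holomorphic family of pure signal states
with a smooth prior and for every attack. It bounds the two Holevo
informations separately in terms of one shared quantity. For
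Gaussian-modulated coherent states it determines the whole trade-off
region, at every finite energy and for any number of modes: no attack
does better than beam splitting. For $n$ copies of a uniformly random
state it shows that every way of splitting the copies is optimal.
\end{abstract}

\section{Introduction}

Quantum key distribution \cite{BB84} rests on the fact that an
eavesdropper who learns about a signal also damages it \cite{FP}.
Miyadera and Imai \cite{MI} expressed this fact for a general source.
Alice prepares a state $\rho$ from one of two finite ensembles
$X=\{p_i,\rho_i\}$ and $Y=\{q_l,\sigma_l\}$. For every attack, the
information that Bob and Eve can extract by measurements obeys
\begin{equation}\label{MI}
I(X:B)+I(Y:E)\le H(X)+H(Y)+2\log\max_{i,l}\|F_i^{1/2}G_l^{1/2}\| .
\end{equation}
Here $F_i=p_i\rho^{-1/2}\rho_i^{T}\rho^{-1/2}$, with the transpose taken
in an eigenbasis of $\rho$, and $G_l$ is defined likewise from $Y$.

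Uncertainty relations with quantum memory \cite{Berta,TR} later showed
that (\ref{MI}) holds for the larger Holevo information $\chi$, which
allows for collective measurements. Coles and Piani \cite{CP} reduced
the constant. Tomamichel and H\"anggi \cite{TH} replaced the overlap by
an infimum over dilations, which in general is not explicit. These
results bound only the sum of the two informations.

The bound (\ref{MI}) is attained by mutually unbiased bases, but it
says little about two standard sources of nonorthogonal states. One
consists of coherent states with Gaussian amplitudes \cite{GG}. The
other consists of $n$ photons with a common random polarization. Each
has an obvious attack, beam splitting for the first and photon-number
splitting \cite{BLMS} for the second, and one would like to know whether
Eve can do better. For measured information the question reduces to the
minimum of the Wehrl entropy \cite{Lieb,LS}, since Eve may measure and
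copy the result. For Holevo information the closest result we know is
due to De Palma \cite{DP}. It treats the first source and becomes tight
in the limit of infinite energy.

In this paper we prove an information-disturbance theorem for all
holomorphic sources with a smooth prior, and we show that it is attained
in both cases. For coherent states of mean photon number $N$ it gives
\begin{equation}\label{introG}
g^{-1}\bigl(\chi(X:B)\bigr)+g^{-1}\bigl(\chi(X:E)\bigr)\le N,
\end{equation}
where $g(y)=(y+1)\log(y+1)-y\log y$. Every beam splitter gives equality.
For $n$ copies of a uniformly random qubit it gives
\begin{equation}\label{introS}
e^{\chi(X:B)}+e^{\chi(X:E)}\le n+2 ,
\end{equation}
and every division of the copies gives equality. The attack is an
arbitrary channel. Nothing is assumed about its second moments, in
contrast to the known optimality of Gaussian attacks \cite{GC}. The
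problem also differs from the entropy photon-number inequality
\cite{EPNI}, in which the beam splitter is fixed and its inputs vary.

The proof uses an uncertainty relation for Fisher information in place
of the entropic one. We turn it into a statement on Holevo information
by handing the receivers extra copies of the parameter, one at a time.
Section \ref{prelim} describes the sources and the uncertainty relation.
Section \ref{copy} estimates the information carried by one extra copy.
Section \ref{main} contains the main theorem, the optimal attacks and
the version for two ensembles.

\section{Preliminaries}\label{prelim}

\subsection{Sources and Holevo Information}

Logarithms are natural. Let $Q=\mathbb C^{k+1}$ with $k\ge1$, and let
$\mathbb P$ be its space of rays. We represent a ray by a unit vector
$x$ and write $dx$ for the invariant probability measure. For real
$\nu\ge0$ put
\[
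d_\nu=\prod_{i=1}^k\Bigl(1+\frac{\nu}{i}\Bigr).
\]
For an integer $m$, $d_m$ is the dimension of the symmetric subspace
$\mathrm{Sym}^m\subset Q^{\otimes m}$, and
$d_m\int\proj{x}^{\otimes m}dx$ is the projection onto it.

For each $x$ choose, measurably, an orthonormal basis $e_1,\dots,e_k$ of
$x^\perp$. For a function $u$ on $\mathbb P$ define
\[
\partial_a u=\frac{\partial}{\partial\zeta}\,u(x+\zeta e_a)\Big|_{\zeta=0},
\]
where $\partial/\partial\zeta$ is the holomorphic Wirtinger derivative.
None of the sums over $a$ below depends on the choice of basis.

A \emph{source} $X$ consists of a $C^1$ probability density $p$ on
$\mathbb P$ and pure states $\psi_x$ in a separable Hilbert space
$\mathcal H_A$, given for $p(x)>0$. We require the family to be
holomorphic. This means that locally $\psi_x=\xi(x)/\|\xi(x)\|$, up to a
phase, with $\xi$ holomorphic and nonzero. It follows that
\begin{equation}\label{holo}
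\partial_a\proj{\psi}=\ket{\delta_a}\bra{\psi},\qquad
\delta_a=({\bf 1}-\proj{\psi})\,\partial_a\xi/\|\xi\| .
\end{equation}
The source enters our bounds through three numbers,
\begin{gather*}
n=\frac1k\int p\sum_a\|\delta_a\|^2dx,\qquad
j=k+\frac1k\int_{p>0}\sum_a\frac{|\partial_ap|^2}{p}\,dx,\\
h=-\int p\log p\,dx .
\end{gather*}
We assume that $n$ and $j$ are finite. For $\psi_x=x^{\otimes m}$ one
has $\|\delta_a\|^2=m$, so that $n=m$. The case $m=1$ covers every
finite-dimensional ensemble of pure states with a smooth positive
density.

If a system $C$ is left in the state $\sigma_x$, with average
$\bar\sigma$, its Holevo information is
\[
\chi(X:C)=\int p\,D(\sigma_x\|\bar\sigma)\,dx ,
\]
where $D$ is the relative entropy. It equals
$S(\bar\sigma)-\int p\,S(\sigma_x)dx$ when the von Neumann entropy
$S(\bar\sigma)$ is finite. It does not increase under channels, and it
bounds the information obtained by any measurement.

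\subsection{Uncertainty Relation for Fisher Information}

Let $\sigma$ be a state and $\gamma$ an operator on a finite-dimensional
system. For $0<t<1$ put $\kappa=(1-t)/t$ and
\begin{equation}\label{ft}
f_t(\sigma,\gamma)=\sup_K\bigl\{2\re\tr K^*\gamma
-\tr\sigma K^*K-\kappa\tr\sigma KK^*\bigr\},
\end{equation}
where $K$ runs over all operators. These forms are, up to normalization,
the building blocks of the monotone quantum Fisher informations
\cite{LR}. They are nonnegative and nondecreasing in $t$.

\begin{theorem}\label{thUR}
Let $\Psi$ and $\delta$ be vectors in
$\mathcal H_B\otimes\mathcal H_E\otimes\mathcal H_{E'}$, where
$\|\Psi\|=1$ and $B,E$ are finite-dimensional. Let $\sigma^C$ and
$\gamma^C$ be the partial traces of $\proj{\Psi}$ and
$\ket{\delta}\bra{\Psi}$ onto $C=B,E$. Then
\[
f_t(\sigma^B,\gamma^B)+f_{1-t}(\sigma^E,\gamma^E)\le\|\delta\|^2 .
\]
\end{theorem}
{\bf Proof:}
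Let $K$ act on $B$ and $L$ on $E$. Since they commute with each other's
adjoints,
$\re\langle K\Psi|L\Psi\rangle=\re\langle K^*\Psi|L^*\Psi\rangle$.
These two terms cancel when we expand
\[
0\le\|\delta-K\Psi-L\Psi\|^2
+\|\kappa^{1/2}K^*\Psi-\kappa^{-1/2}L^*\Psi\|^2 .
\]
What remains is
\begin{align*}
\|\delta\|^2\ge{}&
2\re\langle K\Psi|\delta\rangle-\|K\Psi\|^2-\kappa\|K^*\Psi\|^2\\
&+2\re\langle L\Psi|\delta\rangle-\|L\Psi\|^2-\kappa^{-1}\|L^*\Psi\|^2 .
\end{align*}
Take the supremum over $K$ and $L$. \hfill Q.E.D.

\medskip
At $t=1/2$ this is a form of the trade-off for the symmetric logarithmic
derivative found by Faist et al.\ \cite{Faist}. We shall need every $t$.

Now let $C$ be a finite-dimensional output of a channel applied to the
source, with states $\sigma_x$. Define
\[
\nu_t(C)=\frac1k\int p\sum_a f_t(\sigma_x,\partial_a\sigma_x)\,dx,
\qquad \nu(C)=\int_0^1\nu_t(C)\,dt .
\]
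Consider a channel with two such outputs $B$ and $E$, and let $V$ be a
Stinespring isometry for it. By (\ref{holo}), Theorem \ref{thUR} applies
with $\Psi=V\psi_x$, $\delta=V\delta_a$ and
$\gamma^C=\partial_a\sigma_x^C$. It gives $\nu_t(B)+\nu_{1-t}(E)\le n$,
and hence
\begin{equation}\label{share}
\nu(B)+\nu(E)\le n .
\end{equation}
In particular $\nu_t(C)$ is bounded.

\section{Information in One Extra Copy}\label{copy}

Suppose that the holder of a finite-dimensional output $C$ also receives
a system $Q$ in the state $x$. In this section we show that the gain is
large when $\nu(C)$ is small. The argument follows the pattern of the
van Trees inequality \cite{GL}. Bounds on information by Fisher
information go back to Efroimovich \cite{Ef}, and Holevo information is
treated in \cite{Gor} for one real parameter. Here we need a bound that
loses nothing on coherent states.

Define two operators on $Q\otimes\mathcal H_C$,
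\[
R=\int p\,\proj{x}\otimes\sigma_x\,dx,\qquad W={\bf 1}\otimes\bar\sigma .
\]
They satisfy $0\le R\le W$, $\tr R=1$ and $\tr W=k+1$. The extra copy is
pure, so
\begin{equation}\label{gain}
\chi(X:CQ)-\chi(X:C)=S(R)-S(\bar\sigma)=\tr R(\log W-\log R).
\end{equation}

We begin with an integration by parts. Put $\tau=p\sigma$, extended by
zero where $p=0$. We claim that
\begin{equation}\label{parts}
\int\sum_a\ket{x}\bra{e_a}\otimes\partial_a\tau\,dx=(k+1)R-W .
\end{equation}
Assume first that $\tau$ is Lipschitz, and regard it as a scale-invariant
function of $z\in\mathbb C^{k+1}\setminus\{0\}$. Its derivative along $z$
itself vanishes. The $(i,l)$ block of the integrand is therefore
$z_i\,\partial\tau/\partial z_l$, which is again scale invariant. For a
standard complex Gaussian vector $z$,
\[
\mathbb E\bigl[z_i\,\partial\tau/\partial z_l\bigr]
=\mathbb E\bigl[(z_i\bar z_l-\delta_{il})\tau\bigr].
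\]
The norm of $z$ is independent of its direction and has mean square
$k+1$, so (\ref{parts}) follows. In general, apply this to the Lipschitz
function $(p-\epsilon)_+\sigma$ and let $\epsilon\to0$. Dominated
convergence applies because $\|\partial_a\sigma\|_1\le\|\delta_a\|$ and
$n<\infty$.

Next fix $t\in(0,1)$ and an operator $K$ on $Q\otimes\mathcal H_C$. For
each $x$, $K_a=\bra{x}K\ket{e_a}$ is an operator on $\mathcal H_C$. Put
$b=\tr\sigma K_a$. Using $K_a-b$ in (\ref{ft}), together with
$\tr\partial_a\sigma=0$ and $1+\kappa=1/t$, we find
\[
2\re\tr K_a^*\partial_a\sigma\le f_t(\sigma,\partial_a\sigma)
+\tr\sigma K_a^*K_a+\kappa\tr\sigma K_aK_a^*-|b|^2/t .
\]
We also have
$2\re(\bar b\,\partial_ap)\le p|b|^2/t+t|\partial_ap|^2/p$. Multiply the
first inequality by $p$ and add the second. The terms in $|b|^2$ cancel,
and
\begin{equation}\label{point}
2\re\tr K_a^*\partial_a\tau\le
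p\,f_t(\sigma,\partial_a\sigma)+t\frac{|\partial_ap|^2}{p}
+p\tr\sigma(K_a^*K_a+\kappa K_aK_a^*).
\end{equation}
Since $e_a\perp x$, we have $K_a=\bra{x}(K+\mu)\ket{e_a}$ for every real
$\mu$. Consequently
\[
K_a^*K_a\le\bra{e_a}(K+\mu)^*(K+\mu)\ket{e_a},\qquad
\sum_aK_aK_a^*\le\bra{x}KK^*\ket{x}.
\]
After averaging, these give
\begin{align*}
\int p\sum_a\tr\sigma K_a^*K_a\,dx&\le\tr(W-R)(K+\mu)^*(K+\mu)\\
&\le\tr WK^*K+2\mu\re\tr K^*(W-R)+k\mu^2,\\
\int p\sum_a\tr\sigma K_aK_a^*\,dx&\le\tr RKK^* .
\end{align*}
Sum (\ref{point}) over $a$, integrate, and use (\ref{parts}) on the left.
With $T=kR-(1+\mu)(W-R)$ the result is
\begin{equation}\label{quad}
k\nu_t(C)+tk(j-k)\ge
2\re\tr K^*T-\tr WK^*K-\kappa\tr RKK^*-k\mu^2 .
\end{equation}

We now choose $K$ and $\mu$. Let $R=\sum_ur_u\proj{u}$ and
$W=\sum_vw_v\proj{v}$ be spectral decompositions. As in \cite{NS}, write
\[
\av{\varphi(r,w)}=\sum_{u,v:\,w_v>0}|\langle u|v\rangle|^2\varphi(r_u,w_v).
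\]
Because $R\le W$, we have $\av{r}=1$ and $\av{w}=k+1$. Put
\[
s=tw+(1-t)r,\qquad \lambda(t)=\av{r(w-r)/s}.
\]
Then $\int_0^1\lambda(t)\,dt=\av{r\log(w/r)}$, which is the gain
(\ref{gain}).

In (\ref{quad}) take
$\bra{u}K\ket{v}=\bra{u}T\ket{v}/(w_v+\kappa r_u)$ when $w_v>0$, and
zero otherwise. Take $\mu=c-1-tk$ with $c$ real, so that
$kr-(1+\mu)(w-r)=ks-c(w-r)$. The right side of (\ref{quad}) becomes
\[
t\,\av{(ks-c(w-r))^2/s}-k(c-1-tk)^2 .
\]
We have $\av{s}=1+tk$ and $\av{w-r}=k$. The identity $t(w-r)=s-r$ gives
$t\av{(w-r)^2/s}=k-\lambda(t)$. The last display thus equals
\begin{multline*}
tk^2(1+tk)-2tk^2c+c^2(k-\lambda(t))-k(c-1-tk)^2\\
=2kc-c^2\lambda(t)-k(1+tk).
\end{multline*}
Hence $k(\nu_t(C)+1+tj)\ge2kc-c^2\lambda(t)$ for every real $c$. The
choice $c=\nu_t(C)+1+tj$ yields
\begin{equation}\label{lam}
\lambda(t)\ge\frac{k}{\nu_t(C)+1+tj}.
\end{equation}

It remains to replace $\nu_t=\nu_t(C)$ by its mean $\nu=\nu(C)$. By
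convexity,
\[
\frac1{\nu_t+1+tj}\ge\frac1{\nu+1+tj}-\frac{\nu_t-\nu}{(\nu+1+tj)^2}.
\]
The function $\nu_t-\nu$ is nondecreasing with mean zero, while
$(\nu+1+tj)^{-2}$ is decreasing. By Chebyshev's integral inequality,
their product has a nonpositive integral. Integrating (\ref{lam})
therefore proves the following.

\begin{theorem}\label{thcopy}
For every source and every finite-dimensional output $C$,
\[
\chi(X:CQ)-\chi(X:C)\ge\int_0^1\frac{k\,dt}{\nu(C)+1+tj}.
\]
\end{theorem}

\section{Information-Disturbance theorem}\label{main}

\subsection{Information v.s. Information}

The setting is as follows.
\begin{itemize}
\item[(i)] Alice draws $x$ with density $p$ and emits $\psi_x$.
\item[(ii)] Eve applies a channel of her choice with two outputs $B$ and
$E$, on separable Hilbert spaces. We call this channel an attack.
\item[(iii)] Eve passes $B$ to Bob and stores $E$.
\end{itemize}
Noise in Alice's device or on the line may be counted as part of the
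attack. Associate with the source the function
\[
\Phi(\nu)=h-\log k!+\frac kj\log\frac{\Gamma(\nu+j+1)}{\Gamma(\nu+1)},
\qquad\nu\ge0 .
\]
In terms of the digamma function $\digamma=\Gamma'/\Gamma$,
\begin{equation}\label{Phi}
\Phi(\nu)=h-\log k!+k\int_0^1\digamma(\nu+1+tj)\,dt .
\end{equation}
In particular $\Phi$ is continuous, strictly increasing and concave.

\begin{theorem}\label{thmain}
For every source and every attack there is a $\nu\in[0,n]$ such that
\[
\chi(X:B)\le\Phi(\nu),\qquad\chi(X:E)\le\Phi(n-\nu).
\]
In particular, $\chi(X:B)+\chi(X:E)\le2\Phi(n/2)$.
\end{theorem}
{\bf Proof:}
We may assume that $B$ and $E$ are finite-dimensional. Otherwise choose
finite-rank projections $P_l\uparrow{\bf 1}$ on each output and apply
the channel
$\sigma\mapsto P_l\sigma P_l\oplus\tr[({\bf 1}-P_l)\sigma]$.
By lower semicontinuity of $D$ and Fatou's lemma, each Holevo
information is at most the lower limit of its truncations. The claim
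then passes to the limit along a subsequence on which $\nu$ converges.

Give Bob $m$ extra copies of $x$ and give Eve $m'$. The family
$\psi_x\otimes x^{\otimes(m+m')}$ is a source with the same prior and
with $n+m+m'$ in place of $n$. By (\ref{share}),
\[
\nu(BQ^m)+\nu(EQ^{m'})\le n+m+m'\qquad\text{for all }m,m'\ge0 .
\]
Define $\nu=\sup_{m\ge0}\,[\nu(BQ^m)-m]$. The cases $m=0$ and $m'=0$
show that $0\le\nu\le n$. Moreover, for all $m$,
\begin{equation}\label{budget}
\nu(BQ^m)\le\nu+m,\qquad\nu(EQ^m)\le n-\nu+m .
\end{equation}
Apply Theorem \ref{thcopy} to $C=B,BQ,\dots,BQ^{m-1}$ and add. Since
$\sum_{i=0}^{m-1}(y+i)^{-1}=\digamma(y+m)-\digamma(y)$, we obtain, as
$m\to\infty$,
\begin{equation}\label{lower}
\chi(X:BQ^m)\ge\chi(X:B)+k\log m
-k\int_0^1\digamma(\nu+1+tj)\,dt+o(1).
\end{equation}

For an upper bound we use a Berezin--Lieb inequality with memory, as in
\cite{DP}. The passage to infinitely many copies resembles that in
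\cite{LS}. Let $\sigma_x$ be Bob's state and $\tau=p\sigma$. The average
state of $Q^mB$ is $R_m=\int\proj{x}^{\otimes m}\otimes\tau(x)\,dx$,
supported on $\mathrm{Sym}^m\otimes\mathcal H_B$. Put
\[
\tau_m(y)=d_m\bra{y^{\otimes m}}R_m\ket{y^{\otimes m}}
=\int d_m|\langle y|x\rangle|^{2m}\tau(x)\,dx .
\]
The function $\theta(s)=-s\log s$ is operator concave, so Jensen's
operator inequality gives
\begin{align*}
S(R_m)&=d_m\int\tr\bra{y^{\otimes m}}\theta(R_m)\ket{y^{\otimes m}}\,dy\\
&\le d_m\int\tr\theta(\tau_m(y)/d_m)\,dy
=\log d_m+\int\tr\theta(\tau_m(y))\,dy .
\end{align*}
The kernels $d_m|\langle y|x\rangle|^{2m}$ form an approximate identity
and $\tau$ is continuous on $\mathbb P$. Hence $\tau_m\to\tau$
uniformly, and the last integral tends to $h+\int p\,S(\sigma_x)dx$.
Since $\log d_m=k\log m-\log k!+o(1)$, we conclude that
\[
\chi(X:BQ^m)\le k\log m-\log k!+h+o(1).
\]
Together with (\ref{lower}) and (\ref{Phi}), this proves
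$\chi(X:B)\le\Phi(\nu)$. The same argument with the second inequality
of (\ref{budget}) proves Eve's bound. The bound on the sum follows from
concavity. \hfill Q.E.D.

\medskip
The theorem also applies to finite ensembles as in \cite{MI}. Call
$\{p_i,\rho_i\}$ \emph{derived} from a source if the label $i$ is
produced from $x$ by a stochastic map and $\rho_i$ is the average signal
given $i$. Dividing $\mathbb P$ into cells is an example. By data
processing, Theorem \ref{thmain} bounds both the Holevo and the measured
information on $i$.

\subsection{Optimal Attacks}

We first take $n$ photons in $k+1$ modes, all in the same random state.

\begin{theorem}\label{thphoton}
Let $\psi_x=x^{\otimes n}$ with $x$ uniform. For every attack there is a
$\nu\in[0,n]$ such that
\[
\chi(X:B)\le\log d_\nu,\qquad\chi(X:E)\le\log d_{n-\nu}.
\]
For each integer $\nu\in[0,n]$, both bounds are attained by giving $\nu$
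photons to Bob and the others to Eve.
\end{theorem}
{\bf Proof:}
Here $h=0$ and $j=k$, so $\Phi(\nu)=\log d_\nu$. A party with $m$
photons holds pure states whose average is maximally mixed on
$\mathrm{Sym}^m$, and so has information $\log d_m$. \hfill Q.E.D.

\medskip
Thus, if Bob's information is at least that of $m$ photons, Eve's is at
most that of $n-m$ photons. For $k=1$ we have $d_\nu=\nu+1$, which gives
(\ref{introS}). A random choice between two neighbouring splittings,
revealed to both parties, attains the chord between their values. Since
$|(\log d_\nu)''|\le\pi^2/6$, each bound is then missed by at most
$\pi^2/48<0.21$, uniformly in $n$ and $k$.

Let us compare this with the overlap bounds. Divide $\mathbb P$ into $M$
cells of equal measure, use the derived ensemble for both $X$ and $Y$,
and let the cells shrink as $M\to\infty$. Then $F_i$ is asymptotic to
$(d_n/M)\proj{\bar x_i}^{\otimes n}$, with $x_i$ in the $i$th cell. The
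bound of \cite{CP} replaces the last term of (\ref{MI}) by
$\sum_ip_i\log\|\sum_lG_lF_iG_l\|$, and this norm is asymptotic to
$d_n^3/(M^2d_{2n})$. The limiting bounds on $\chi(X:B)+\chi(X:E)$ are:
\begin{center}
\begin{tabular}{ll}
Inequality (\ref{MI}) & $2\log d_n$\\
Coles and Piani \cite{CP} & $3\log d_n-\log d_{2n}$\\
Theorem \ref{thphoton} & $2\log d_{n/2}$
\end{tabular}
\end{center}
The first is what data processing alone gives. The third is strictly
below the second for all $n,k\ge1$, because
$(1+a/2)^2(1+2a)<(1+a)^3$ for $a>0$. For even $n$ the third is attained,
and as $k\to\infty$ its distance from the second tends to
$\log\bigl[\binom{2n}{n}/\binom{n}{n/2}\bigr]$, about $n$ bits.

For coherent states we obtain the whole region.

\begin{theorem}\label{thgauss}
Let Alice emit $\ket{\alpha_1}\otimes\dots\otimes\ket{\alpha_M}$, where
the amplitudes are independent centred circular complex Gaussians with
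$\mathbb E|\alpha_i|^2=N_i\in(0,\infty)$. A pair of nonnegative numbers
equals $(\chi(X:B),\chi(X:E))$ for some joint attack on the $M$ modes if
and only if there are $\eta_i\in[0,1]$ with
\[
\chi(X:B)\le\sum_ig(\eta_iN_i),\qquad
\chi(X:E)\le\sum_ig((1-\eta_i)N_i).
\]
\end{theorem}
{\bf Proof:}
Beam splitters of transmissivities $\eta_i$ attain both bounds, since
they leave each party with pure states whose average is thermal. Smaller
values are attained by erasing each output with a suitable probability.

For the converse let $M=1$ first. Take $k=1$ and $\epsilon>0$, and
label the amplitude $\alpha$ by the ray of $(1,z)$ with
$z=\epsilon\alpha$. Neither Holevo information depends on $\epsilon$.
In this coordinate
\[
dx=\frac{d^2z}{\pi(1+|z|^2)^2},\qquad
|\partial_1u|=(1+|z|^2)\Bigl|\frac{\partial u}{\partial z}\Bigr|,\qquad
p=\frac{(1+|z|^2)^2}{\epsilon^2N}\,e^{-|z|^2/(\epsilon^2N)} .
\]
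The density extends smoothly by zero to $z=\infty$. The signal is
proportional to the holomorphic vector $e^{\alpha a^*}\ket{0}$, where
$a^*$ is the creation operator. Since $(a^*-\bar\alpha)\ket{\alpha}$ is
a unit vector, $\|\delta_1\|=(1+|z|^2)/\epsilon$. As $\epsilon\to0$,
\begin{align*}
n&=\epsilon^{-2}\,\mathbb E(1+|z|^2)^2=\epsilon^{-2}+O(1),\\
j&=1+\mathbb E\Bigl[|z|^2\Bigl(2-\frac{1+|z|^2}{\epsilon^2N}\Bigr)^2\Bigr]
=\frac1{\epsilon^2N}+O(1),\\
h&=1+\log(\epsilon^2N)-2\,\mathbb E\log(1+|z|^2)\le1+\log(\epsilon^2N).
\end{align*}
Insert $\digamma(y)\le\log y$ and $\int_0^1\log(y+t)\,dt=g(y)-1$ into
(\ref{Phi}). This gives
\[
\Phi(\nu)\le\log(j\epsilon^2N)+g\Bigl(\frac{\nu+1}{j}\Bigr).
\]
The first term tends to zero, while $n/j\to N$ and $1/j\to0$. Apply
Theorem \ref{thmain} and let $\epsilon\to0$ along a sequence on which
$\nu/n$ converges to some $\eta$. We obtain $\chi(X:B)\le g(\eta N)$ and
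$\chi(X:E)\le g((1-\eta)N)$.

Call the one-mode region $\mathcal R(N)$. It is compact, and it is
convex because $g$ is concave. For general $M$, truncate the outputs as
in the proof of Theorem \ref{thmain}. For $C=B,E$ the chain rule reads
\[
\chi(X:C)=\sum_i\mathbb E\,\chi(X_i:C\mid\alpha_1,\dots,\alpha_{i-1}).
\]
With the earlier amplitudes fixed and the later ones averaged, the
attack is a channel on mode $i$ alone. The pair of conditional
informations thus lies in $\mathcal R(N_i)$, and so does its mean.
Summing over $i$ finishes the proof. \hfill Q.E.D.

\medskip
For one mode this is (\ref{introG}). The relation of De Palma \cite{DP},
applied to a two-mode squeezed vacuum of which one half is attacked,
gives
\[
e^{\chi(X:B)}+e^{\chi(X:E)}\le e(N+1).
\]
Theorem \ref{thgauss} implies this with strict inequality at every
finite $N$, since $g(y)-1=\int_0^1\log(y+t)\,dt<\log(y+\frac12)$. The
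difference is most important for weak signals. As $N\to0$, De Palma's
bound on the sum tends to $2\log(e/2)$, whereas the true maximum is
$2g(N/2)$.

\subsection{Two Ensembles and Uncertainty Relation}

We return to the situation of \cite{MI}, where Alice may prepare the same
average state $\rho$ from a second ensemble $Y$. In the next theorem
$\rho$ and Bob's average state are assumed to have finite entropy.
Subscripts indicate the source to which $n$ and $\Phi$ belong. For the
one-mode Gaussian source one may read $n=N$ and $\Phi=g$, by Theorem
\ref{thgauss}.

\begin{theorem}\label{thtwo}
Let $X$ be a source and $Y$ an ensemble of pure states with the same
average.
\begin{itemize}
\item[(a)] If $Y$ is also a source, then every attack satisfies
\[
\chi(X:B)+\chi(Y:E)\le\Phi_X(n_X/2)+\Phi_Y(n_Y/2).
\]
\item[(b)] For arbitrary such $Y$, discrete or continuous, and
$\nu\in[0,n_X]$, an attack with $\chi(X:B)\ge\Phi_X(\nu)$ satisfies
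\[
\chi(Y:B)-\chi(Y:E)\ge\Phi_X(\nu)-\Phi_X(n_X-\nu).
\]
\end{itemize}
\end{theorem}
{\bf Proof:}
Giving Eve the environment of the channel can only help her, so assume
that the attack is an isometry. Her average state has finite entropy by
the triangle inequality. The two marginals of each pure output have
equal entropy, and therefore
\begin{equation}\label{diff}
\chi(Y:B)-\chi(Y:E)=S(\bar\sigma^B)-S(\bar\sigma^E)=\chi(X:B)-\chi(X:E).
\end{equation}
It follows that $\chi(X:B)+\chi(Y:E)$ is the mean of
$\chi(X:B)+\chi(X:E)$ and $\chi(Y:B)+\chi(Y:E)$. Theorem \ref{thmain}
now gives (a). In (b), the parameter supplied by Theorem \ref{thmain} is
at least $\nu$, as $\Phi_X$ is strictly increasing. Hence
$\chi(X:E)\le\Phi_X(n_X-\nu)$, and (\ref{diff}) applies. \hfill Q.E.D.

\medskip
Part (a) extends to derived finite ensembles and has the form of
(\ref{MI}). In part (b), the splitting attacks of Theorems
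\ref{thphoton} and \ref{thgauss} give equality for every $Y$. Bob's
information on the single ensemble $X$ thus guarantees him a sharp
advantage over Eve on all pure-state decompositions of $\rho$.

Remote ensemble preparation \cite{HJW} was used in \cite{MI} to pass
from an uncertainty relation to an information-disturbance theorem. We
can use it in the other direction. Let Alice measure a system
$\mathrm{Sym}^n$ with the POVM $d_n\proj{x}^{\otimes n}dx$. Write $h(X)$
for the differential entropy of the outcome relative to $dx$, and put
$h(X|C)=h(X)-\chi(X:C)$. This is the conditional Wehrl entropy of
$SU(k+1)$ coherent states.

\begin{theorem}\label{thwehrl}
For every state on $\mathrm{Sym}^n\otimes\mathcal H_B\otimes\mathcal H_E$,
with $B$ and $E$ finite-dimensional, there is a $\nu\in[0,n]$ such that
\[
h(X|B)\ge-\log d_\nu,\qquad h(X|E)\ge-\log d_{n-\nu}.
\]
For each integer $\nu\in[0,n]$ some state attains both bounds.
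\end{theorem}
{\bf Proof:}
By Schur's lemma and Carath\'eodory's theorem, some finite mixture of
unitaries $U_i^{\otimes n}$ maps Alice's marginal to the maximally mixed
state. Apply this mixture and give the label $i$ to both memories. Each
$U_i$ only rotates the outcome, so the conditional entropies are
unchanged. The new state is the Choi state of a channel from
$\mathrm{Sym}^n$ to the enlarged memories. Alice's outcome $x$ is
uniform, and it prepares the output of this channel for the input
$\bar x^{\otimes n}$. Thus $h(X|C)=-\chi(X:C)$, and Theorem
\ref{thphoton} applies. The Choi states of the splitting attacks give
equality. \hfill Q.E.D.

\section{Summary}

We proved an information-disturbance theorem for holomorphic sources
with a smooth prior. Bob and Eve share a fixed amount of Fisher
information, and each share limits the Holevo information of its holder.
The theorem gives the exact trade-off for Gaussian-modulated coherent
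states and proves that photon-number splitting is optimal for the
uniform $n$-photon source. It does not replace the overlap bounds for
orthonormal bases, and we do not claim that it is tight for other
priors. Whether the $n$-photon region is exactly the polygon spanned by
the splitting attacks remains open.

\end{document}
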